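\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[A Siegel threefold as a fibre square]
{A Calabi--Yau Siegel threefold as the fibre square of an elliptic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent
Freitag and Salvati Manni \cite{FS1,FS2} found many Siegel modular
threefolds of Calabi--Yau type. One of them, the threefold $\cY$
attached to the group $\Gamma_2[2]\cap\Gamma_{2,0}[4]$, is the subject
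of their paper \cite{CFS} with Cynk. Its main result is that $\cY$ has
a projective Calabi--Yau desingularization, and that a Calabi--Yau
model of $\cY$ has $h^{11}=40$ and $h^{12}=0$.

Two computations of these numbers are given there. One writes $\cY$ as
a quotient of the threefold $\cX$ of van Geemen and Nygaard by a group
of order $32$. It needs the action on the divisor class group of $\cX$
and the common fixed loci of all pairs of group elements; this approach
is developed further in \cite{FS3}. The other splits the space of
infinitesimal deformations into four summands. Three are shown to
vanish by following sheaves through a chain of blow-ups, and the
fourth by a computer calculation.
\smallskip

The purpose of this note is to replace both computations by a change
of variables. We show that four monomial functions map $\cY$
birationally onto the threefold
\[
\frac{a_1-a_1^{-1}}{b_1-b_1^{-1}}=\frac{a_2-a_2^{-1}}{b_2-b_2^{-1}} .
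\]
This is the fibre square of an elliptic pencil whose singular members
are cycles of $4,4,2,2$ rational curves, and the Hodge numbers can be
read off from these four integers. We start from the equations that
define $\cY$ and use none of the lemmas of \cite{CFS}. The only result
needed beyond textbook material is the equality of the Betti numbers of
birational Calabi--Yau manifolds, which is already implicit when one
speaks of the Hodge numbers of an unspecified model.
\smallskip

The elliptic surface is one of those classified by Beauville \cite{Be}.
The Hodge numbers of its fibre square are due to Schoen \cite{Sch} (see
also \cite{SY}), whose short argument is reproduced in
Section~\ref{s:pic}. That $\cY$ is related to this fibre square is also
known: in \cite[\S4]{CFS} it is obtained from it, birationally, as a
quotient by $(\Z/2\Z)^2$, and this is used to identify the $L$-series.
Explicit correspondences between Siegel threefolds and fibre squares
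occur earlier in \cite{vGN} and \cite{HSGS}. What we add is a map of
degree \emph{one} (Proposition~\ref{p:bir}), which we have not found in
the literature. It was suggested by Humbert's theorem on desmic quartic
surfaces, see Remark~\ref{r:humbert}.

\section{The modular variety $\cY$}

\noindent
We work over $\C$. A \emph{Calabi--Yau manifold} is a smooth projective
threefold $V$ with trivial canonical bundle and $H^1(\cO_V)=0$. By
Serre duality $H^2(\cO_V)=0$ as well, so
\begin{equation}\label{eq:betti}
\rk\Pic V=b_2=h^{11},\qquad b_3=2+2h^{12},\qquad
e(V)=2(h^{11}-h^{12}).
\end{equation}
A \emph{Calabi--Yau model} of a variety is any Calabi--Yau manifold
birational to it.

Consider the linear forms
\begin{align*}
l_0&=\tfrac12(x_0+x_1+x_2+x_3),& l_1&=\tfrac12(x_0+x_1-x_2-x_3),\\
l_2&=\tfrac12(x_0-x_1+x_2-x_3),& l_3&=\tfrac12(x_0-x_1-x_2+x_3).
\end{align*}
The substitution $x\mapsto l$ is an involution. The variety
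$\cY\subset\Pj(1,1,1,1,2,2)$ is defined by
\begin{equation}\label{eq:Y}
y^2=x_0x_1x_2x_3,\qquad z^2=l_0l_1l_2l_3 .
\end{equation}
These are the defining equations (1) of \cite{CFS} with the square
completed: in the notation used there, $y=y_5$ and
$4z=2y_4+x_0^2+x_1^2-x_2^2+x_3^2$.

The two quartics are squarefree and coprime, so $\cY$ is an integral
fourfold cover of $\Pj^3$. It is a complete intersection that misses
the singular line $x=0$ of the ambient space. As $4+4$ is the sum of
the weights, its dualizing sheaf is trivial by adjunction.

For orientation we recall the other description of $\cY$, which will
not be needed. Up to the numbering of the coordinates, the Siegel
threefold $\cX\subset\Pj^7$ of \cite{vGN} is given by the relations
$Y_i^2=2l_i(X_0^2,\dots,X_3^2)$, $0\le i\le 3$, between eight theta
constants. Changing the signs of an even number of the $X_i$ and of an
even number of the $Y_i$ gives a group of $32$ automorphisms of $\cX$.
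The invariants of these sign changes are generated by $x_i=Y_i^2$,
$y=Y_0Y_1Y_2Y_3$ and $z=4X_0X_1X_2X_3$, and $l_i(x)=2X_i^2$. So the
quotient is \eqref{eq:Y}.

\section{Explicit resolution of $\cY$}

\noindent
This section serves only for the existence statement, so nothing has to
be counted. The construction is a variant of the one in
\cite[\S4]{CFS}, with two blow-ups of $\cY$ itself in place of a
sequence of blow-ups of $\Pj^3$.

\begin{lm}\label{l:res}
The variety $\cY$ has a projective desingularization
$\tilde\cY\to\cY$ with trivial canonical bundle.
\end{lm}

\begin{proof}
Suppose that $m$ of the $x_i$ and $n$ of the $l_j$ vanish at a point
of $\Pj^3$. By symmetry let $m\ge n$. Each $l_j$ involves all four
$x_i$, and conversely. Hence any three of the eight forms are linearly
independent, and $m=3$ forces $n=0$. We work in analytic neighbourhoods
and absorb units into $y$ and $z$.

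If $n\le1$, the second equation of \eqref{eq:Y} defines a smooth
threefold on which the $m$ vanishing $x_i$ are part of a coordinate
system $u,v,w$. If $m=n=2$, three of the vanishing forms are
coordinates on $\Pj^3$, and the fourth is a linear combination of them
with nonzero coefficients. So every singular point of $\cY$ is the
origin of one of the threefolds
\begin{align*}
\text{(A)}\quad &y^2=uv &&\text{in }\C^4,\\
\text{(B)}\quad &y^2=uvw &&\text{in }\C^4,\\
\text{(C)}\quad &y^2=uv,\quad z^2=w(u+v+w) &&\text{in }\C^5.
\end{align*}

First blow up the finitely many points of type (C). This is crepant by
adjunction: blowing up $0\in\C^5$ adds four times the exceptional
divisor to the canonical class, and each of the two quadrics loses it
twice. The threefold (C) is the cone over a surface $\Sigma\subset\Pj^4$,
which covers $\Pj^2$ with branching along four lines in general
position. By the same local argument as above, $\Sigma$ is smooth except
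for ordinary double points over $u=v=0$ and $w=u+v=0$. The blow-up of
the cone is a line bundle over $\Sigma$, so only the types (A) and (B)
are left.

Now blow up the reduced singular locus. Type (A) occurs on the
threefold (B) along the punctured $w$-axis, so it suffices to treat
(B). There the centre has the ideal $(y,uv,uw,vw)$, and the dualizing
sheaf is generated by $\omega=du\wedge dv\wedge dw/y$. On the chart
belonging to $y$, put $(p,q,r)=(vw,uw,uv)/y$. Then
\[
(u,v,w,y)=(qr,pr,pq,pqr),\qquad \omega=2\,dp\wedge dq\wedge dr .
\]
On the chart belonging to $uv$, put $s=y/(uv)$. Then
\[
(y,\,w,\,w/v,\,w/u)=(suv,\,s^2uv,\,s^2u,\,s^2v),\qquad
\omega=2\,du\wedge dv\wedge ds .
\]
The remaining two charts are symmetric to this one. Thus every chart is
a copy of $\C^3$ on which $\omega$ has no zeros or poles.
\end{proof}

\section{An elliptic surface and its fibre square}

\noindent
On $\Pj^1\times\Pj^1$ consider the pencil of curves of bidegree $(2,2)$
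\begin{equation}\label{eq:pencil}
b(a^2-1)=t\,a(b^2-1),\qquad\text{that is,}\qquad
t=\frac{a-a^{-1}}{b-b^{-1}} .
\end{equation}
The member $t=0$ consists of the four lines $a=\pm1$, $b=0,\infty$, and
the member $t=\infty$ of the four lines $b=\pm1$, $a=0,\infty$. They
meet transversally in eight points. Blowing these up gives a rational
elliptic surface $f:S\to\Pj^1$ with a section. Its fibres are
anticanonical divisors, isomorphic to the members of the pencil, and
\[
\rk\Pic S=10,\qquad e(S)=12 .
\]

\begin{lm}\label{l:fibres}
The singular fibres of $f$ lie over $t=0,\infty,1,-1$. They are cycles
of $4,4,2,2$ smooth rational curves, respectively.
\end{lm}

\begin{proof}
We have seen the first two. The members $t=\pm1$ are
$(a\mp b)(ab\pm1)=0$, and the two components cross at the two points
with $a^2=-1$. The Euler numbers of these four fibres add up to
$12=e(S)$. There are no multiple fibres, so any further singular fibre
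would have positive Euler number. Hence there is none.
\end{proof}

\noindent
Let $W=S\times_{\Pj^1}S$. It is flat over $\Pj^1$, and its generic fibre
is $E\times E$, where $E$ is the elliptic curve \eqref{eq:pencil} over
$k=\C(t)$. In particular $W$ is an integral threefold. The next
statement is the key to the proof.

\begin{prop}\label{p:bir}
The functions
\[
a_1=\frac{x_0x_1}{y},\qquad b_1=\frac{l_0l_1}{z},\qquad
a_2=\frac{x_0x_2}{y},\qquad b_2=\frac{l_0l_2}{z}
\]
define a birational map $\cY\dashrightarrow W$, under which $t=z/y$.
\end{prop}

\begin{proof}
Subtracting $4l_2l_3=(x_0-x_1)^2-(x_2-x_3)^2$ from
$4l_0l_1=(x_0+x_1)^2-(x_2+x_3)^2$ gives
\[
x_0x_1-x_2x_3=l_0l_1-l_2l_3 .
\]
The same holds with the indices $1$ and $2$ interchanged. By
\eqref{eq:Y} these two identities read
\[
y\,(a_i-a_i^{-1})=z\,(b_i-b_i^{-1}),\qquad i=1,2 .
\]
So both points $(a_i,b_i)$ lie on the member $t=z/y$ of the pencil, and
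we have a rational map to $W$.

To invert it, note that
\[
a_1a_2=\frac{x_0}{x_3},\qquad \frac{a_1}{a_2}=\frac{x_1}{x_2},\qquad
\frac{b_1-b_2}{b_1+b_2}=\frac{l_1-l_2}{l_1+l_2}
=\frac{x_1-x_2}{x_0-x_3}.
\]
In the chart $x_3=1$ the first equation gives $x_0$, then the third
gives $x_1-x_2$, and then the second gives $x_1$ and $x_2$, all as
rational functions of $a_1,b_1,a_2,b_2$. Finally $y=x_0x_1/a_1$ and
$z=l_0l_1/b_1$. Hence the map is birational onto the closure of its
image. This closure has dimension three, so it is $W$.
\end{proof}

\section{Abelian fibration and the Picard group}\label{s:pic}

\noindent
It remains to compute the invariants of $W$, which we do following
Schoen \cite{Sch}. A point of $W$ is singular exactly when both of its
coordinates are nodes of the fibre of $f$ containing them. The local
equation there is $uv=u'v'$. By Lemma~\ref{l:fibres}, $W$ has
\[
4^2+4^2+2^2+2^2=40
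\]
such ordinary double points. The components of the singular fibres of
$W\to\Pj^1$ are products of two smooth curves, and at a double point
they appear as planes like $u=u'=0$. Blowing up such a plane resolves
the double point and replaces it by a $\Pj^1$. Over smooth points of
the threefold, blowing up a surface changes nothing. So by blowing up
the strict transforms of these components one after another we obtain a
projective small resolution $\hat W\to W$.

\begin{lm}\label{l:euler}
The threefold $\hat W$ is a Calabi--Yau manifold with $e(\hat W)=80$.
\end{lm}

\begin{proof}
The divisor $W\subset S\times S$ is the pullback of the diagonal of
$\Pj^1\times\Pj^1$, so it is anticanonical. Hence $\omega_W$ is
trivial, and so is $\omega_{\hat W}$, the resolution being small. Since
$S\times S$ is rational, the sequence
\[
0\longrightarrow\omega_{S\times S}\longrightarrow\cO_{S\times S}
\longrightarrow\cO_W\longrightarrow0
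\]
gives $H^1(\cO_W)=0$. Ordinary double points are rational
singularities, so $H^1(\cO_{\hat W})=0$. Finally,
$e(W)=\sum_t e(f^{-1}(t))^2=40$, and each of the $40$ exceptional lines
adds $1$.
\end{proof}

\begin{lm}\label{l:picard}
The group $\Pic\hat W$ has rank $40$.
\end{lm}

\begin{proof}
Let $V$ be $S$ or $\hat W$, let $V_k$ be its generic fibre over
$\Pj^1$, and let $c_t$ be the number of components of the fibre over
$t$. The restriction $\Pic V\to\Pic V_k$ is surjective, and its kernel
is generated by the components of fibres. A rational function with no
zeros or poles on $V_k$ lies in $k$. So the only relations among these
components are that all fibres are linearly equivalent. This gives the
Shioda--Tate formula
\[
\rk\Pic V=\rk\Pic V_k+1+\sum_t(c_t-1).
\]
For $V=S$ it reads $10=\rk\Pic E+1+(3+3+1+1)$, so $\rk\Pic E=1$.

The classes of line bundles on $E\times E$ that are trivial on both
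axes correspond to the homomorphisms from $E$ to its Jacobian, which is
$E$. Thus
\[
\Pic(E\times E)\cong\Pic E\oplus\Pic E\oplus\End_k E .
\]
The $j$-invariant of $E$ has poles at the four fibres of
Lemma~\ref{l:fibres}. It is therefore not constant, and $\End_kE=\Z$.
Hence $\rk\Pic(E\times E)=3$. A small resolution creates no new
components of fibres, so the reducible fibres of $\hat W$ have
$16,16,4,4$ components. We obtain
\[
\rk\Pic\hat W=3+1+(15+15+3+3)=40. \qedhere
\]
\end{proof}

\noindent
To pass to other models we use the following theorem of Batyrev
\cite{Ba}: \emph{birational smooth complex projective varieties with
trivial canonical bundles have the same Betti numbers.} We arrive at
the main result of \cite{CFS} (Theorem~10 of the arXiv version,
together with the existence of the desingularization).

\begin{thm}\label{t:main}
The variety $\cY$ has a desingularization which is a projective
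Calabi--Yau manifold. Every Calabi--Yau model of $\cY$ satisfies
\[
h^{11}=40,\qquad h^{12}=0 .
\]
\end{thm}

\begin{proof}
The desingularization $\tilde\cY$ of Lemma~\ref{l:res} has trivial
canonical bundle, and it is birational to $\hat W$ by
Proposition~\ref{p:bir}. As $h^1(\cO)$ is a birational invariant of
smooth projective varieties, $\tilde\cY$ is a Calabi--Yau manifold. By
\eqref{eq:betti} and Lemmas~\ref{l:euler} and~\ref{l:picard},
\[
h^{11}(\hat W)=40,\qquad h^{12}(\hat W)=40-\tfrac12\cdot80=0 .
\]
Every Calabi--Yau model of $\cY$ is birational to $\hat W$. So it has
the same Betti numbers, and by \eqref{eq:betti} the same Hodge numbers.
\end{proof}

\begin{rem}\label{r:humbert}
The quartics $l_0l_1l_2l_3=t^2x_0x_1x_2x_3$ form the classical desmic
pencil. Humbert \cite{Hu} showed with Weierstrass $\sigma$-functions
that its general member is birational to the Kummer surface of the
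square of an elliptic curve; see \cite{Ma} for a recent account. The
surface $z=ty$ in $\cY$ is a double cover of this quartic, which is the
reason to expect Proposition~\ref{p:bir}. Indeed, the covering
involution $(y,z)\mapsto(-y,-z)$ changes the signs of all $a_i$ and
$b_i$, and this is the inversion of $E\times E$ if $(a,b)=(0,0)$ is
taken as the origin of $E$.
\end{rem}

\end{document}
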